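\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\title{A short proof of the Freiheitssatz for Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Freiheitssatz for Poisson algebras in characteristic zero, a theorem of Makar-Limanov and Umirbaev. Symplectic algebras are replaced by symmetric algebras of free nilpotent Lie algebras, and this makes the theory of polynomial identities unnecessary. With one step omitted, the same argument proves the Freiheitssatz for generic Poisson algebras, a theorem of Kolesnikov, Makar-Limanov and Shestakov.
\end{abstract}

\maketitle

\section{Introduction}

Several classical theorems on polynomial algebras and free associative algebras have counterparts for free Poisson algebras of characteristic zero. Among them are the description of centralizers \cite{MLU07}, the tameness of automorphisms in rank two \cite{MLTU}, and the Freiheitssatz \cite{MLU}. The purpose of this paper is to simplify the proof of the last result.

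The Freiheitssatz asserts that a single relation which involves one of the free generators imposes no relation on the remaining ones. It goes back to W.\,Magnus \cite{Magnus} for groups, to A.\,I.\,Shirshov \cite{Shirshov} for Lie algebras, and to L.\,Makar-Limanov \cite{ML} for associative algebras of characteristic zero. For Poisson algebras the restriction on the characteristic is necessary: in characteristic $p$ the relation $z_3^p=z_1$ implies $\{z_1,z_2\}=0$.

L.\,Makar-Limanov and U.\,Umirbaev \cite{MLU} prove the Poisson case in two stages. First they show that no nontrivial identity holds in all symplectic Poisson algebras. This rests on the theorem of D.\,Farkas \cite{Farkas} that every nontrivial Poisson identity implies a so-called customary one. Then they read the relation as a differential equation over a symplectic algebra, find initial data by the Nullstellensatz, and construct a power series solution. (An earlier preprint \cite{Usefi} also states the theorem, but its argument treats single brackets and products and does not cover their sums.)

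P.\,Kolesnikov, L.\,Makar-Limanov and I.\,Shestakov \cite{KMLS} put this method in an abstract form, brought in general results of differential algebra, and proved the Freiheitssatz for generic Poisson algebras. Their main effort again goes into identities, for which they develop an analogue of Farkas's theory.

Our observation is that the study of identities can be skipped. To turn the relation into a differential equation one does not need a symplectic bracket: \emph{every} Poisson bracket on a polynomial algebra in finitely many variables is expressed through the commuting partial derivatives. A free Poisson algebra is already a polynomial algebra, on a basis of a free Lie algebra, and only finitely many variables remain when the Lie elements of large degree are set equal to zero. Moreover, no power series solution is required. It suffices to know that the equation imposes no relation on its coefficients, so the Nullstellensatz and the extension of the ground field disappear as well.

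The passage to a differential equation is the idea of \cite{MLU}. The way we check that the equation involves its unknown is taken from \cite[Section 2]{KMLS}. Proposition \ref{p1} and its proof by leaders and separants are classical differential algebra \cite{Ritt,Kolchin}, and the same triangular structure underlies the power series in \cite{MLU}. We include the proof, so that nothing below depends on the results just cited.

Section 2 contains the fact about differential polynomials. Section 3 contains two elementary lemmas on Poisson brackets of polynomial algebras. The Freiheitssatz is deduced in Section 4, and generic Poisson algebras are treated in Section 5.

\section{Differential polynomials}

Throughout, $k$ is a field of characteristic zero and $\mathbb{Z}_+$ is the set of nonnegative integers. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the unit vectors of $\mathbb{Z}_+^n$. Consider the polynomial algebras
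\[
B=k[x_1,\ldots,x_n]\subset R=B[\,t_\alpha : \alpha\in\mathbb{Z}_+^n\,].
\]
The rule $\partial_i(t_\alpha)=t_{\alpha+\varepsilon_i}$ extends the derivations $\partial_i=\partial/\partial x_i$ of $B$ to commuting derivations of $R$. Write $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}$, so that $t_\alpha=\partial^\alpha(t_0)$. For $h\in R$ let $[h]$ be the ideal of $R$ generated by all $\partial^\beta(h)$, $\beta\in\mathbb{Z}_+^n$. It is the smallest ideal which contains $h$ and is stable under every $\partial_i$.

\begin{pr}\label{p1}
If $h\in R$ and $h\notin B$, then $[h]\cap B=0$.
\end{pr}

\begin{proof}
Some irreducible factor $q$ of $h$ lies outside $B$, and $[h]\subseteq[q]$. So we may assume that $h$ is irreducible.

Order $\mathbb{Z}_+^n$ by the sum of the coordinates, breaking ties lexicographically. This order $\prec$ is compatible with addition, and each element has finitely many predecessors. Put $R_\gamma=B[\,t_\delta:\delta\prec\gamma\,]$. Then $\partial_i(R_\gamma)\subseteq R_{\gamma+\varepsilon_i}$.

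Let $\alpha$ be the largest index such that $t_\alpha$ occurs in $h$. Write $h=\sum_j h_jt_\alpha^j$ with $h_j\in R_\alpha$, and put $s=\partial h/\partial t_\alpha$. Since the characteristic is zero, $s\neq0$. For every $\beta\neq0$ we have $s\in R_{\alpha+\beta}$ and
\begin{equation}\label{tri}
\partial^\beta(h)=s\,t_{\alpha+\beta}+r_\beta,\qquad r_\beta\in R_{\alpha+\beta}.
\end{equation}
Indeed, this follows by induction from
\[
r_{\varepsilon_i}=\sum_j\partial_i(h_j)\,t_\alpha^j,\qquad
r_{\beta+\varepsilon_i}=\partial_i(s)\,t_{\alpha+\beta}+\partial_i(r_\beta).
\]

The quotient of the polynomial algebra $R_\alpha[t_\alpha]$ by the irreducible element $h$ is a domain. Let $F$ be its field of fractions and let $\pi:R_\alpha[t_\alpha]\to F$ be the natural map. A nonzero polynomial of smaller degree in $t_\alpha$ than $h$ is not divisible by $h$. Hence $\pi$ is injective on $B$ and $\pi(s)\neq0$.

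Extend $\pi$ to a ring homomorphism $R\to F$ by defining $\pi(t_\gamma)$ for $\gamma\succ\alpha$ in increasing order:
\[
\pi(t_\gamma)=
\begin{cases}
-\pi(r_\beta)/\pi(s) & \text{if } \gamma=\alpha+\beta \text{ with } \beta\in\mathbb{Z}_+^n,\\
0 & \text{otherwise.}
\end{cases}
\]
In the first case $\pi(r_\beta)$ is already defined, because $r_\beta\in R_\gamma$. Now $\pi(h)=0$, and $\pi(\partial^\beta(h))=0$ for all $\beta\neq0$ by (\ref{tri}). Thus $\pi$ vanishes on $[h]$ and is injective on $B$.
\end{proof}

\section{Poisson brackets on polynomial algebras}

A \emph{Poisson algebra} is a commutative associative $k$-algebra with $1$, equipped with a Lie bracket $\{\,,\}$ which is a derivation in each argument. A \emph{Poisson ideal} is an ideal for both operations, and a \emph{Poisson homomorphism} preserves both operations and $1$.

Suppose that $B=k[x_1,\ldots,x_n]$ carries an arbitrary Poisson bracket. Then
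\begin{equation}\label{br}
\{u,v\}=\sum_{i,j=1}^n\{x_i,x_j\}\,\partial_i(u)\,\partial_j(v)
\end{equation}
for $u,v\in B$, since both sides are derivations in each argument and agree on the variables. The right hand side makes sense for all $u,v\in R$, and we use it to extend the bracket to $R$. For $b\in B$ let
\[
\sigma_b:R\to B,\qquad \sigma_b(t_\alpha)=\partial^\alpha(b),
\]
be the homomorphism of commutative $B$-algebras which substitutes $b$ for the unknown $t_0$.

\begin{lm}\label{l1}
With the bracket {\rm(\ref{br})}, $R$ is a Poisson algebra, every $[h]$ is a Poisson ideal, and every $\sigma_b$ is a Poisson homomorphism.
\end{lm}

\begin{proof}
The bracket (\ref{br}) is anticommutative and is a derivation in each argument. Since $[h]$ is stable under all $\partial_i$, we have $\{[h],R\}\subseteq[h]$. The map $\sigma_b$ fixes $B$ and commutes with all $\partial_i$, as one sees on the variables, so it preserves the bracket.

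Only the Jacobi identity remains. It holds in $B$, so for $u,v,w\in R$ the element
\[
r=\{\{u,v\},w\}+\{\{v,w\},u\}+\{\{w,u\},v\}
\]
is annihilated by every $\sigma_b$. If $r\neq0$, then, $k$ being infinite, $r$ takes a nonzero value at some point $x=a\in k^n$, $t_\alpha=c_\alpha\in k$, with only finitely many $c_\alpha$ nonzero. In multi-index notation, the Taylor polynomial $b=\sum_\alpha c_\alpha(x-a)^\alpha/\alpha!$ satisfies $\partial^\alpha(b)(a)=c_\alpha$ for all $\alpha$. Hence $\sigma_b(r)(a)\neq0$, a contradiction.
\end{proof}

The bracket of a Lie algebra $\mathfrak g$ extends by the Leibniz rule to a Poisson bracket on the symmetric algebra $S(\mathfrak g)$, which is the polynomial algebra on a basis of $\mathfrak g$. Every Lie homomorphism from $\mathfrak g$ to a Poisson algebra extends uniquely to a Poisson homomorphism on $S(\mathfrak g)$. Consequently, if $L$ is the free Lie algebra on $z_1,\ldots,z_m$, then
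\[
P=k\{z_1,\ldots,z_m\}=S(L)
\]
is the free Poisson algebra on these generators (see \cite{Shest}). In particular, $P$ is a domain.

\begin{lm}\label{l2}
For every nonzero $u\in P$ there are a Poisson bracket on some $B=k[x_1,\ldots,x_n]$ and a Poisson homomorphism $\phi:P\to B$ such that $\phi(u)\neq0$.
\end{lm}

\begin{proof}
Fix a homogeneous basis of $L$, and choose $d\geq1$ so that $u$ involves only basis elements of degree at most $d$. There are finitely many basis elements of degree at most $d$, say $e_1,\ldots,e_n$. The others span a Lie ideal $N$ of $L$. Take $B=S(L/N)=k[x_1,\ldots,x_n]$, where $x_i=e_i+N$, and let $\phi$ be induced by $L\to L/N$. It sends the nonzero polynomial $u$ in $e_1,\ldots,e_n$ to the same polynomial in $x_1,\ldots,x_n$.
\end{proof}

\section{Homomorphisms into differential polynomial algebras}

For $f\in P$ let $(f)$ be the Poisson ideal of $P$ generated by $f$.

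\begin{theor}[Freiheitssatz \cite{MLU}]\label{t1}
Let $k$ be a field of characteristic zero, and let $f$ be an element of $k\{z_1,\ldots,z_m\}$ which does not belong to $k\{z_1,\ldots,z_{m-1}\}$. Then
\[
(f)\cap k\{z_1,\ldots,z_{m-1}\}=0.
\]
\end{theor}

\begin{proof}
Suppose that the intersection contains an element $g\neq0$. Put $f_0=f(z_1,\ldots,z_{m-1},0)$. By hypothesis $f\neq f_0$, so $g(f-f_0)\neq0$. Lemma \ref{l2} applied to this product gives $\phi:P\to B$ with
\[
\phi(g)\neq0,\qquad \phi(f)\neq\phi(f_0).
\]
Put $b_i=\phi(z_i)$. Let $R\supset B$ be the Poisson algebra of Lemma \ref{l1}, and define a Poisson homomorphism $\theta:P\to R$ by
\[
\theta(z_1)=b_1,\quad\ldots,\quad\theta(z_{m-1})=b_{m-1},\quad\theta(z_m)=t_0.
\]
The element $h=\theta(f)$ satisfies $\sigma_b(h)=f(b_1,\ldots,b_{m-1},b)$ for all $b\in B$. In particular,
\[
\sigma_{b_m}(h)=\phi(f)\neq\phi(f_0)=\sigma_0(h).
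\]
Every $\sigma_b$ is the identity on $B$, so $h\notin B$.

Since $[h]$ is a Poisson ideal containing $\theta(f)$, it contains $\theta(g)$. Since $g$ does not involve $z_m$, we have $\theta(g)=\phi(g)$. Thus $\phi(g)$ is a nonzero element of $[h]\cap B$, contrary to Proposition \ref{p1}.
\end{proof}

The theorem says that the natural map $k\{z_1,\ldots,z_{m-1}\}\to P/(f)$ is injective, which gives the familiar form of the statement.

\begin{co}\label{c1}
Under the hypotheses of Theorem \ref{t1}, the images of $z_1,\ldots,z_{m-1}$ in $P/(f)$ freely generate a free Poisson subalgebra.
\end{co}

\section{Generic Poisson algebras}

A \emph{generic Poisson algebra} is defined like a Poisson algebra, except that the anticommutative bracket need not satisfy the Jacobi identity. The construction of $S(\mathfrak g)$ and its universal property carry over to any anticommutative algebra $\mathfrak g$. Hence the free generic Poisson algebra is $GP(z_1,\ldots,z_m)=S(A)$, where $A$ is the free anticommutative algebra on $z_1,\ldots,z_m$ (see \cite{KMLS}).

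\begin{theor}[\cite{KMLS}]\label{t2}
Over a field of characteristic zero, let $f\in GP(z_1,\ldots,z_m)$ and $f\notin GP(z_1,\ldots,z_{m-1})$. Then the ideal generated by $f$ with respect to both operations has zero intersection with $GP(z_1,\ldots,z_{m-1})$.
\end{theor}

\begin{proof}
Read ``generic Poisson'' for ``Poisson'' in Sections 3 and 4. Formula (\ref{br}) does not use the Jacobi identity, and Lemma \ref{l1} now needs only the first paragraph of its proof. The proof of Lemma \ref{l2} applies with $A$ in place of $L$, since $A$ is also graded by positive degrees with finite dimensional components. The proof of Theorem \ref{t1} then applies without change.
\end{proof}

\end{document}
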